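\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ai}{Ai}
\DeclareMathOperator{\dist}{dist}

\title[Perfect freezing in analytic potentials]{Beta ensembles in analytic potentials: perfect freezing, limit configurations and sharp discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Beta ensemble, perfect freezing, equidistribution, discrepancy, local law.}

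\begin{document}

\begin{abstract}
Ameur, Marceca and Romero showed that Gaussian $\beta$-ensembles are almost surely equidistributed at the microscopic scale when $\beta_n\gtrsim\log n$. We prove that this condition is necessary and sufficient for every real analytic potential, with any number of cuts and with singular points allowed, and that the same threshold governs the bulk. Equidistribution at one given point holds precisely when $\sum e^{-\tau\beta_n}<\infty$ for some $\tau$.

In the bulk and at regular edges we determine the almost sure limit points of the rescaled samples: they form a sublevel set of an explicit convex energy. It follows that for $\beta_n\asymp\log n$ the discrepancy of an interval which should contain $L$ particles has the exact order $\sqrt{\log L}$, and we compute the constants. The earlier bounds, for the Gaussian potential, were $\log^2L$ in the bulk and $L^{4/5}\log^{1/5}L$ at the edge.
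\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and preliminary discussion}
We consider $n$ particles on the real line with the law
\[
d\P_n^\beta=\frac1{Z_{\beta,n}}e^{-\frac\beta2H_n}\,dx_1\cdots dx_n,\qquad
H_n=\sum_{j\ne k}\log\frac1{|x_j-x_k|}+n\sum_{j=1}^nV(x_j).
\]
Throughout, $V$ is real analytic on $\R$ and $V(x)/\log|x|\to+\infty$ as $|x|\to\infty$. Nothing else is assumed about $V$. The Gaussian ensemble is the case $V(x)=x^2/2$.

Let $\sigma$ be the equilibrium measure, that is, the probability measure minimizing $\iint\log\frac1{|x-y|}\,d\sigma\,d\sigma+\int V\,d\sigma$. Its support $S$ is the \emph{droplet}. For a suitable constant, the function
\[
\zeta(x)=\tfrac12V(x)-\int\log|x-y|\,d\sigma(y)-\mathrm{const}
\]
is nonnegative and vanishes on $S$ \cite{ST}. By a theorem of Deift, Kriecherbauer and McLaughlin \cite{DKM}, $S$ is a finite union of compact intervals, and there is a real analytic function $Q$ such that $\sigma$ has the density
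\begin{equation}\label{dkm}
\sigma(x)=\tfrac1\pi\sqrt{\max\{-Q(x),0\}},\qquad\text{while}\quad(\zeta')^2=Q\ \text{ on }\R\setminus S.
\end{equation}
Let $S_0$ be the finite set of zeros of $Q$ in $S$, and let $2\alpha_e$ be the multiplicity of $e\in S_0$. We call $S\setminus S_0$ the \emph{bulk}. A point $e\in S_0$ is a \emph{regular edge} if $\alpha_e=\frac12$, and \emph{singular} otherwise. The function $\zeta$ may also vanish outside $S$, on a finite set $S_1$.

In \cite{AMR}, Ameur, Marceca and Romero studied the Gaussian ensemble with $\beta=\beta_n$ depending on $n$. They identified $\beta_n\gtrsim\log n$, the \emph{perfect freezing regime}, as the threshold for almost sure equidistribution at the microscopic scale. They left open the threshold in the bulk, since their proof of necessity takes place at the edge, and they expected their results to extend to other potentials. We settle the first question, and the second for equidistribution in all analytic potentials. We also replace their discrepancy estimates by exact asymptotics.

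\subsection{Equidistribution and the perfect freezing regime}
Fix a sequence $\beta_n\ge\beta_0>0$, and draw one sample from each $\P_n^{\beta_n}$, independently. We write $\#[I]$ for the number of particles of the $n$-th sample in $I$, and call $n\sigma(I)$ the \emph{mass} of $I$. For $p\in S$, let $B_n(p,L)$ be the smallest open interval of mass $L$ centered at $p$.

\begin{definition}
The Beurling--Landau densities of the family of samples at $p\in S$ are
\[
D^+(p)=\limsup_{L\to\infty}\limsup_{n\to\infty}\frac{\#[B_n(p,L)]}L,\qquad
D^-(p)=\liminf_{L\to\infty}\liminf_{n\to\infty}\frac{\#[B_n(p,L)]}L.
\]
The family is \emph{equidistributed at $p$} if $D^\pm(p)=1$. It is \emph{uniformly equidistributed} if
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\ \sup_{n\sigma(I)=L}\Big|\frac{\#[I]}L-1\Big|=0,
\]
where $I$ ranges over the intervals of $\R$.
\end{definition}

For the Gaussian potential, $D^\pm$ are the densities of \cite{AMR} up to normalization. Our results depend on the temperatures through two exponents in $[0,\infty]$:
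\[
\theta=\inf\Big\{\tau>0:\sum_ne^{-\tau\beta_n}<\infty\Big\},\qquad
\theta_*=\inf\Big\{\tau>0:\sum_nne^{-\tau\beta_n}<\infty\Big\}.
\]
Clearly $\theta_*<\infty$ if and only if $\beta_n\gtrsim\log n$. For nondecreasing sequences $\theta=\limsup(\log n)/\beta_n$ and $\theta_*=2\theta$. In general
\begin{equation}\label{twotheta}
2\theta\le\theta_*,
\end{equation}
since $e^{-\tau'\beta_n}\le ne^{-\tau\beta_n}+n^{-\tau'/(\tau-\tau')}$ for $\tau/2<\tau'<\tau$.

\begin{theorem}[Sufficiency for equidistribution]\label{suf}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\beta_n\gtrsim\log n$. There is a constant $C$ such that almost surely, for all large $n$,
\[
\big|\#[I]-n\sigma(I)\big|\le C\log^2\big(2+n\sigma(I)\big)\qquad\text{for every interval }I\subset\R.
\]
If $S_1$ is empty, then moreover each particle outside $S$ is within distance $Cn^{-1/(1+\alpha_e)}$ of an endpoint $e$ of $S$.
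\item Suppose that $\theta<\infty$. There is a constant $C$ such that for each $p\in S$, almost surely,
\[
\limsup_{n\to\infty}\big|\#[B_n(p,L)]-L\big|\le C\log^2(2+L)\qquad\text{for all }L>0.
\]
\end{enumerate}
\end{theorem}

Below the threshold, equidistribution fails as badly as it can. We call $p\in S$ \emph{exceptional} for the family if, for every $L>0$,
\[
\limsup_{n\to\infty}\#[B_n(p,L)]=\infty\qquad\text{and}\qquad\liminf_{n\to\infty}\#[B_n(p,L)]=0.
\]

\begin{theorem}[Necessity for equidistribution]\label{nec}\mbox{}
\begin{enumerate}[label=(\Roman*)]
\item If $\theta=\infty$, then each $p\in S$ is almost surely exceptional.
\item If $\liminf\beta_n/\log n=0$, then almost surely the exceptional points form a residual subset of $S$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\beta_n\gtrsim\log n$;
\item the family is almost surely uniformly equidistributed;
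\item with positive probability, it is equidistributed at all points of some nonempty open subinterval of $S$.
\end{enumerate}
Equidistribution at a given $p\in S$ has probability one if $\theta<\infty$, and zero otherwise.
\end{corollary}

\begin{remark}
The proof of \cite[Lemma 2.1]{AMR} infers $\theta=\infty$ from $\liminf\beta_n/\log n=0$. This is valid for nondecreasing sequences, but not in general. For example, let $\beta_n=1+\log n$, except that $\beta_n=k$ when $n=2^{k^2}$, $k\ge1$. Then $\theta=1$ and $\theta_*=\infty$, and the family is almost surely equidistributed at the edges. So the boundary and exterior parts of \cite[Theorem 1.6]{AMR} should be read with the hypothesis $\theta=\infty$. The final conclusion of that theorem holds for all our sequences, by Theorem \ref{nec}(II).
\end{remark}

\subsection{Key auxiliary results and definitions}
On $S$, the density $\sigma$ is $\prod_{e\in S_0}|x-e|^{\alpha_e}$ times a positive continuous function. Hence, for $p\in S$ and $0<r\le\operatorname{diam}S$,
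\begin{equation}\label{mass}
\sigma\big((p-r,p+r)\big)\simeq r\prod_{e\in S_0}(|p-e|+r)^{\alpha_e}.
\end{equation}
The same estimate holds for any interval of length $r$ which contains $p$ and lies in $S$.

The \emph{microscopic scale} $\eps_n(p)$ is the radius of $B_n(p,1)$. It is at least $c/n$ and tends to $0$ uniformly in $p$. Given $n$ and $p$, we use the coordinate $t=(x-p)/\eps_n(p)$. In this coordinate the particles are $t_1,\dots,t_n$, their counting measure is $\mu$, the measure $n\sigma$ becomes $\nu$, and the function $n\zeta$ becomes $\zeta_n$. Put $\br t=1+|t|$ and $\alpha=\sum_e\alpha_e$. By \eqref{mass}, uniformly in $n$ and $p$,
\begin{equation}\label{nu}
\frac{d\nu}{dt}\le C\br t^\alpha,\qquad\nu([-R,R])\ge c\min\{R,n\}\quad(R\ge1).
\end{equation}

Everything below rests on the following estimate, which holds uniformly in the temperature and at every point of the droplet. Fix $\delta_0>0$ smaller than half the distance from any point of $S_1$ to the rest of $S\cup S_1$.

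\begin{theorem}[Local law]\label{loc}
There are constants $C_0,C,n_0$, depending only on $V$ and $\beta_0$, with the following property. For $\beta\ge\beta_0$, $n\ge n_0$ and $p\in S$ there is a function $\Lambda=\Lambda_{n,p}\ge1$ of the sample such that
\begin{equation}\label{tail}
\P_n^\beta(\Lambda>\lambda)\le e^{-\beta(\lambda-C_0)}\qquad(\lambda>0)
\end{equation}
and, whenever the particles are distinct:
\begin{enumerate}[label=(\alph*)]
\item $|\mu(I)-\nu(I)|\le C(\Lambda+\log R)\log R$ for all $R\ge2$ and all intervals $I\subset[-R,R]$;
\item $|t_j-t_k|\ge C^{-1}e^{-\Lambda}\br{t_j}^{-C}$ for $j\ne k$;
\item $\zeta_n(t_j)\le C(\Lambda+\log\br{t_j})$ for all $j$;
\item if $\Lambda\le\log n$, then at most $C$ particles $x_j$ are within distance $\delta_0$ of $S_1$.
\end{enumerate}
\end{theorem}

\subsection{Limit configurations and discrepancy estimates}
Locally finite configurations on $\R$ are given the vague topology. We distinguish two cases, each with its rescaled sample $X^{n,p}$ and its reference sequence $a=(a_j)$.

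\smallskip
\emph{Bulk.} For $p$ in the bulk, let $X^{n,p}=\{n\sigma(p)(x_j-p)\}$ and $a_j=j$, $j\in\Z$. A configuration is \emph{admissible} if it is a strictly increasing sequence $(X_j)_{j\in\Z}$, unbounded in both directions. The \emph{depth} of $p$ is $d_n(p)=n\sigma(p)\dist(p,S_0)$.

\smallskip
\emph{Edge.} If $p$ is a regular edge and $\sigma(x)\sim\frac\kappa\pi\sqrt{|x-p|}$, let $X^{n,p}=\{\pm(\kappa n)^{2/3}(x_j-p)\}$, with the sign that puts the droplet on the positive side. Let $0<a_1<a_2<\cdots$ be the zeros of $\ai(-t)$. A configuration is \emph{admissible} if it is a strictly increasing sequence $(X_j)_{j\ge1}$ with $X_j-a_j\to0$.

\smallskip
In both cases we define the energy of an admissible configuration by
\[
\en(X)=\sum_{j<k}\phi\Big(\frac{X_k-X_j}{a_k-a_j}-1\Big),\qquad\phi(s)=s-\log(1+s),
\]
and put $\en=\infty$ on all other configurations. The energy vanishes exactly on the translates of $\Z$ in the bulk case, and on $a$ in the edge case. The next result has the form of Strassen's law of the iterated logarithm \cite{St}.

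\begin{theorem}[Limit configurations]\label{str}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\theta<\infty$, and let $p$ be a bulk point or a regular edge. Almost surely $(X^{n,p})_n$ is relatively compact and its limit points satisfy $\en\le\theta$. If $\theta>0$, its set of limit points is almost surely equal to $\{\en\le\theta\}$.
\item Suppose that $\theta_*<\infty$. Almost surely, every sequence $X^{n_i,p_i}$ with $d_{n_i}(p_i)\to\infty$ is relatively compact and its limit points satisfy $\en\le\theta_*$. If $\theta_*>0$ and $J$ is a nondegenerate compact interval in the bulk, then almost surely every $X$ with $\en(X)\le\theta_*$ is such a limit with all $p_i\in J$.
\end{enumerate}
\end{theorem}

This reduces the almost sure extremes of local statistics to deterministic variational problems. For the discrepancy we solve these problems asymptotically.

\begin{theorem}[Sharp discrepancy]\label{disc}
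Each of the following holds almost surely as $L\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item (Bulk) If $\theta<\infty$ and $p$ is in the bulk, then
\[
\limsup_{n\to\infty}\big|\#[B_n(p,L)]-L\big|=\Big(\frac2\pi\sqrt\theta+o(1)\Big)\sqrt{\log L}.
\]
\item (Boundary) If $\theta<\infty$ and $p$ is a regular edge, then
\[
\limsup_{n\to\infty}\big|\#[B_n(p,L)]-L\big|=\Big(\frac{\sqrt2}\pi\sqrt\theta+o(1)\Big)\sqrt{\log L}.
\]
\item (Uniform) If $\theta_*<\infty$ and $J$ is a nondegenerate compact interval in the bulk, then
\[
\limsup_{n\to\infty}\ \sup_{I\subset J,\ n\sigma(I)=L}\big|\#[I]-L\big|=\Big(\frac2\pi\sqrt{\theta_*}+o(1)\Big)\sqrt{\log L}.
\]
If $S$ has no singular points, the same formula holds with $J=\R$.
\end{enumerate}
\end{theorem}

For example, if $V$ is Gaussian and $\beta_n\sim c_0\log n$, the worst discrepancy over all intervals of mass $L$ is asymptotic to $\frac2\pi\sqrt{2c_0^{-1}\log L}$. The bounds in \cite[Theorem 1.13]{AMR} are $O(\log^2L)$ in the bulk and $O(L^{4/5}\log^{1/5}L)$ at the edge.

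\subsection{Comments}
The regime $\beta_n\gtrsim\log n$ was first studied for the planar Coulomb gas \cite{Am1,AR,MR}. From this line of work we take the random Lagrange polynomials and the identity in Lemma \ref{swap}, which is \cite[Lemma 4.1]{AMR} with weights and goes back to \cite{Am1,Am2,CMMO}. We do not use sampling and interpolation, or any asymptotics of orthogonal polynomials. Instead we apply the maximum principle to the potential of $\mu-\nu$. On the global scale, passing from such potential bounds to a discrepancy bound is classical, see Blatt \cite{Bl} and Totik \cite{To}. Maximum principles for Coulomb gases appear in \cite{Am2,Th}.

For fixed $\beta$ and one-cut regular potentials, Bourgade, Mody and Pain \cite{BMP} proved an optimal local law. Peilen \cite{Pe} obtained microscopic local laws in the bulk, and Li \cite{Li} proved bulk rigidity in the multi-cut case. Local laws with explicit dependence on $\beta$ are given in \cite{DLP,BSZ}. Where the law of \cite{BMP} applies, it gives better tails than Theorem \ref{loc}. The point of Theorem \ref{loc} is that it needs no regularity of $\sigma$ and is uniform for large $\beta$.

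The convexity of the energy in ordered coordinates is used in \cite{SS,EHL}. The control of local moves in Section \ref{seclim} is modeled on the move functions of \cite{DHLM}. Shifting a configuration at small cost is the idea of \cite{FP}, applied to the log-gas in \cite{CL}. Section \ref{secrel} uses Widman's hole-filling argument \cite{Wi}. The large deviation principles of \cite{HV,LS,Zh} concern windows containing many particles, whereas our Lemma \ref{ldp} concerns a fixed window and has speed $\beta$.

Two things are not proved here. At singular points, and for intervals whose mass grows with $n$, we have only the $\log^2$ bound of Theorem \ref{suf}. We expect the order $\sqrt{\log L}$ there as well.

\subsection{Organization}
In Section \ref{seceq} we deduce Theorems \ref{suf} and \ref{nec} from the local law, which is proved in Section \ref{secloc}. Section \ref{seclim} proves Theorem \ref{str}, and Section \ref{secdisc} proves Theorem \ref{disc}. The deterministic Lemma \ref{relax} is proved in Section \ref{secrel}.

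\subsection{Notation}
The constants $c,C>0$ may change from line to line and never depend on $n$, $p$ or $\beta\ge\beta_0$. The relation $A\simeq B$ means $cB\le A\le CB$. We write $D(z,r)$ for an open disc in $\C$, and $\P$ for $\P_n^{\beta_n}$ when $n$ is understood. The cutoff $\chi$ is $\chi(t)=\min\{1,(2-|t|)_+\}$.

\section{Equidistribution}\label{seceq}
In this section Theorem \ref{loc} is taken for granted. Choose a set $\mathcal P_n\subset S$ of $O(n)$ points which contains the endpoints of $S$ and divides $S$ into intervals of mass at most $1$. By \eqref{tail} and the Borel--Cantelli lemma, almost surely for all large $n$,
\begin{equation}\label{bc}
\Lambda_{n,p}\le C_0+\theta+1\quad\text{for a given }p\in S,\qquad
\max_{p\in\mathcal P_n}\Lambda_{n,p}\le C_0+\theta_*+1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{suf}]
By \eqref{nu}, the rescaled radius of $B_n(p,L)$ is at most $C(1+L)$. So (ii) follows from \eqref{bc} and Theorem \ref{loc}(a).

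For (i), let $I\subset S$ be an interval of mass $L$. There is $p\in\mathcal P_n$ such that the convex hull of $I\cup\{p\}$ lies in $S$ and has mass at most $L+1$. By \eqref{mass} its length is at most $C(1+L)\eps_n(p)$. Theorem \ref{loc}(a) gives the required bound for $I$. Since $S$ has finitely many components, it remains to locate the particles outside $S$ and to show that their number is bounded.

By Theorem \ref{loc}(c), $n\zeta(x_j)\le C(\log n+\log\br{x_j})$. As $\zeta(x)/\log|x|\to\infty$, all particles are within distance $o(1)$ of $S\cup S_1$. By (d), at most $C$ of them are near $S_1$. If $x_j\notin S$ is near an endpoint $e$, we rescale at $e$. Then $\eps_n(e)\simeq n^{-1/(1+\alpha_e)}$, and \eqref{dkm} gives $\zeta_n(t_j)\simeq|t_j|^{1+\alpha_e}$. So (c) forces $|t_j|\le C$, and by (a) there are at most $C$ such particles.
\end{proof}

For necessity we need to know the cost of moving particles locally. Up to an additive constant,
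\[
\tfrac12H_n=\sum_{j<k}\log\frac1{|t_j-t_k|}+\sum_j\Big(\zeta_n(t_j)+\int\log|t_j-s|\,d\nu(s)\Big).
\]
For $R\ge2$ define, summing only over the particles in $[-R,R]$,
\begin{equation}\label{HR}
H^R=\sum_{j<k}\log\frac1{|t_j-t_k|}+\sum_jW^R(t_j),\qquad
W^R(t)=\zeta_n(t)+\int_{-R}^R\log|t-s|\,d\nu(s).
\end{equation}
Suppose that a configuration $\mathbf t$ has $\Lambda\le\lambda$, and that $\mathbf t'$ is obtained by moving particles within $[-R/2,R/2]$. Then
\begin{equation}\label{move}
\Big|\tfrac12\big(H_n(\mathbf t')-H_n(\mathbf t)\big)-\big(H^R(\mathbf t')-H^R(\mathbf t)\big)\Big|\le C_\lambda\frac{\log^2R}R\sum_j|t_j'-t_j|.
\end{equation}
Indeed, the omitted force at $t\in[-R/2,R/2]$ is $\int_{|s|>R}(t-s)^{-1}d(\mu-\nu)(s)$. This is $O(R^{-1}\log^2R)$, by an integration by parts and Theorem \ref{loc}(a).

The next observation replaces independence between different locations.

\begin{lemma}\label{trials}
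Let $A_1,\dots,A_N$ be events and $Z_i=\bigcap_{l\ne i}A_l^c$. If $\P(A_i\cap Z_i)\ge\eta\,(\P(Z_i)-\frac14)$ for all $i$, then $\P(\bigcup A_i)\ge\frac14\min\{1,N\eta\}$.
\end{lemma}

\begin{proof}
If $\P(\bigcup A_i)<\frac14$, then $\P(Z_i)>\frac34$ for all $i$. The events $A_i\cap Z_i$ are disjoint, so $\P(\bigcup A_i)\ge N\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Fix $L>0$ and $k\in\mathbb N$. Let $A_n(p)$ be one of the two events
\[
\{\#[B_n(p,L)]\ge k\},\qquad\{\#[\overline{B_n(p,L)}]=0\}.
\]
Fix $\lambda$ with $\P(\Lambda>\lambda)\le\frac14$, and rescale at $p$. By \eqref{nu} and Theorem \ref{loc}(a), we can choose $r$, independent of $p$ and of large $n$, such that $\overline{B_n(p,L)}\subset(-r/4,r/4)$ and such that $\mu([-r,r])\ge k$ whenever $\Lambda\le\lambda$. Choose an interval $J_0$ in the rescaled droplet, of length bounded below in terms of $L$. For the first event we take it inside $B_n(p,L)$, and for the second inside $\{r/4\le|t|\le r/2\}$.

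Let $T$ apply the increasing affine bijection $[-r,r]\to J_0$ to each particle in $[-r,r]$ and fix the other particles. This map is injective and sends $\{\Lambda\le\lambda\}$ into $A_n(p)$. On $\{\Lambda\le\lambda\}$ there are at most $C$ particles in $[-2r,2r]$, so the Jacobian of $T$ is bounded below. Distances between particles shrink at most by a fixed factor, $\zeta_n$ vanishes on $J_0$, and the integral in $W^{2r}$ is bounded. Thus $T$ increases $H^{2r}$ by at most $C$, and by \eqref{move} the same holds for $H_n$. Consequently, for every event $Z$ determined by the particles outside $[-r,r]$,
\begin{equation}\label{low}
\P(A_n(p)\cap Z)\ge e^{-C\beta_n}\,\P(Z\cap\{\Lambda\le\lambda\})\ge e^{-C\beta_n}\big(\P(Z)-\tfrac14\big).
\end{equation}

If $\theta=\infty$, take $Z$ to be the sure event. By the second Borel--Cantelli lemma, $A_n(p)$ occurs infinitely often. Letting $L$ range over the positive rationals and $k$ over $\mathbb N$, we obtain (I).

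In case (II) we have $\theta_*=\infty$. A nondegenerate compact interval $J$ in the bulk contains at least $cn$ points whose windows $[-r,r]$ are disjoint. By \eqref{low} and Lemma \ref{trials},
\[
\P\big(A_n(p)\text{ occurs for some }p\in J\big)\ge c\min\{1,ne^{-C\beta_n}\}.
\]
The right side is not summable, so almost surely this happens for infinitely many $n$, for all $J$ with rational endpoints. For large $n$ the endpoints of $B_n(p,L)$ are continuous in $p$. Hence for each large $N$, the set of $p\in S$ such that $A_n(p)$ occurs for some $n\ge N$ is almost surely open and dense. Intersecting over $N$, $k$, rational $L$ and the two types of event proves (II).
\end{proof}

\section{The local law}\label{secloc}
We fix $n\ge n_0$ and $p\in S$, and work in the coordinate $t$. In this section $S$ denotes the rescaled droplet, whose components have length at least $2$. Put
\[
U(z)=\int\log|z-t|\,d(\mu-\nu)(t),\qquad U_j(z)=U(z)-\log|z-t_j|\qquad(z\in\C).
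\]
The weighted Lagrange polynomial $\prod_{k\ne j}\frac{x-x_k}{x_j-x_k}\,e^{-\frac n2(V(x)-V(x_j))}$ becomes a function $\ell_j$ with
\begin{equation}\label{lag}
\log|\ell_j(y)|=U_j(y)-\zeta_n(y)-U_j(t_j)+\zeta_n(t_j)\qquad(y\in\R).
\end{equation}

\begin{lemma}\label{swap}
For measurable $f_1,f_2\ge0$,
\[
\E\Big[f_1(t_j)\int f_2(y)|\ell_j(y)|^\beta\,dy\Big]=\E[f_2(t_j)]\int f_1(t)\,dt.
\]
\end{lemma}

\begin{proof}
Multiplying the joint density by $|\ell_j(y)|^\beta$ replaces its $j$-th argument by $y$. Now use Fubini's theorem.
\end{proof}

\begin{lemma}\label{schwarz}
Let $u=\log|P|-\int\log|\cdot-t|\,d\nu'(t)$, where $P$ is a polynomial and $0\le\nu'\le2\nu$. Let $x\in\R$ with $P(x)\ne0$, and let $r=\br x^{-\alpha}$ and $b\ge0$. If $u\le u(x)+b$ on $D(x,r)$, then $u\ge u(x)-C$ on $D(x,ce^{-b}r)$.
\end{lemma}

\begin{proof}
By \eqref{nu}, the part of $\nu'$ in $(x-r,x+r)$ has density at most $C/r$. So its potential has bounded oscillation on $D(x,r)$. The potential of the rest is harmonic there. Thus $u-u(x)=\log|f|+O(1)$ with $f$ holomorphic in $D(x,r)$, $f(x)=1$ and $|f|\le Ce^b$. By the Schwarz lemma, $|f|\ge\frac12$ on $D(x,ce^{-b}r)$.
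\end{proof}

For a constant $K\ge1$, let $\nu_K$ be the restriction of $\nu$ to an interval of mass $K$ centered at $0$, and let $g_K(z)=\int\log|z-t|\,d\nu_K(t)$. By \eqref{nu},
\[
g_K(z)=K\log\br z+O(1)\qquad(z\in\C).
\]
We fix $K=\max\{1,(2\alpha+3)/\beta_0\}$ and define
\[
M_j=\max_\C(U_j-g_K)-U_j(t_j)+\zeta_n(t_j),\qquad
\Lambda=\max\Big\{1,\ \max_j\big(M_j-K\log\br{t_j}\big)\Big\}.
\]
Thus for all $j$ and all $z\in\C$,
\begin{equation}\label{upper}
U_j(z)\le U_j(t_j)-\zeta_n(t_j)+\Lambda+K\log\br{t_j}+K\log\br z+C.
\end{equation}
These one-sided bounds control $U$ from both sides.

\begin{lemma}\label{pot}
Statements \textup{(b)} and \textup{(c)} of Theorem \ref{loc} hold. Moreover there is $m\in\R$, depending on the configuration, such that for all $x\in\R$ and $s>0$,
\begin{equation}\label{mean}
\frac1{s^2}\int_{D(x,s)}|U-m|\le C\big(\Lambda+\log(2+|x|+s+1/s)\big).
\end{equation}
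\end{lemma}

\begin{proof}
Taking $z=t_j$ in \eqref{upper} gives (c). Since $\zeta_n\ge0$, Lemma \ref{schwarz} applies to $U_j$ at $t_j$ with $b=\Lambda+2K\log\br{t_j}+C$. It gives
\begin{equation}\label{near}
U_j\ge U_j(t_j)-C\quad\text{on }D(t_j,3r_j),\qquad r_j=ce^{-\Lambda}\br{t_j}^{-2K-\alpha}\le1.
\end{equation}
In particular this disc contains no other particle. So (b) holds, and the discs $D_j=D(t_j,r_j)$ have disjoint closures.

Let $K'=3K+\alpha+1$. Since $\nu_{K'}\le\nu$, the function $U+g_{K'}$ is superharmonic away from the particles. It tends to $+\infty$ at infinity. Hence its minimum $m$ over $\C\setminus\bigcup D_j$ is attained on some circle $\partial D_i$. By \eqref{near},
\[
m\ge U_i(t_i)+\log r_i+K'\log\br{t_i}-C\ge U_i(t_i)-\Lambda+(K+1)\log\br{t_i}-C.
\]
We insert this in \eqref{upper} with $j=i$, and use $|z-t_i|\le\br z\br{t_i}$. The result is
\[
U(z)\le m+2\Lambda+(K+1)\log\br z+C\qquad(z\in\C).
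\]
In the other direction, $U+g_{K'}\ge m$ outside the discs. In $D_j$ the function $U_j+g_{K'}$ is superharmonic, and it is at least $m-\log r_j$ on the boundary. Altogether,
\[
|U(z)-m|\le C(\Lambda+\log\br z)+\sum_j\log^+\frac{r_j}{|z-t_j|}.
\]
We integrate the last sum over $D(x,s)$. A disc with $r_j\le s$ which meets $D(x,s)$ lies in $D(x,3s)$ and contributes at most half its area. At most two discs with $r_j>s$ meet $D(x,s)$, and each contributes at most $Cs^2(1+\log^+(1/s))$. This proves \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
\textit{Step 1. (Discrepancy).} Call $f$ a \emph{bump} of size $s$ if it is supported in some $[x-s,x+s]$ and $|f^{(k)}|\le Cs^{-k}$ for $k=0,1,2$. It has an extension $\tilde f\in C_c^2(D(x,2s))$ with $|\Delta\tilde f|\le Cs^{-2}$. By \eqref{mean},
\[
\Big|\int f\,d(\mu-\nu)\Big|=\frac1{2\pi}\Big|\int(U-m)\Delta\tilde f\Big|\le C\big(\Lambda+\log(2+|x|+s+1/s)\big).
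\]
Given $I\subset[-R,R]$, smooth its indicator at the scale $R^{-\alpha}$ to get $f^-\le1_I\le f^+$. By \eqref{nu}, $\int(f^+-f^-)\,d\nu\le C$. A dyadic partition of unity around the endpoints writes each $f^\pm$ as a sum of $O(\log R)$ bumps, with sizes between $cR^{-\alpha}$ and $CR$. This proves (a).

\smallskip
\textit{Step 2. (Outliers).} Suppose that $\Lambda\le\log n$, and let $q\in S_1$. In this step we use the original coordinate. The zero of $\zeta$ at $q$ has finite order. So by (c), the $N$ particles within $\delta_0$ of $q$ are within $n^{-c}$ of $q$. The potential of $\sigma$ is harmonic in $D(q,\delta_0)$. The mean of $\log|z-x_j|$ over $D(q,r)$ is nondecreasing in $r$, and it lies in $[\log r-\frac12,\log r]$ when $|x_j-q|\le r$. Hence the mean of $U$ over $D(q,\delta_0)$ exceeds its mean over $D(q,n^{-c})$ by at least $N(\log(\delta_0n^c)-\frac12)$. By \eqref{mean} the difference is at most $C\log n$. This proves (d).

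\smallskip
\textit{Step 3. (Tail estimate).} The function $U_j-g_K$ is subharmonic off $S$ and tends to $-\infty$ at infinity. So it attains its maximum at some $y_0\in S$. By Lemma \ref{schwarz} with $b=0$, it stays within $C$ of this maximum on an interval in $S$ which contains $y_0$ and has length $c\br{y_0}^{-\alpha}$. On this interval $\log|\ell_j(y)|\ge M_j+K\log\br y-C$, by \eqref{lag}. Therefore
\[
e^{\beta M_j}\le e^{C\beta}\int\br y^{\alpha-\beta K}|\ell_j(y)|^\beta\,dy.
\]
We multiply by $\br{t_j}^{-\beta K}$, sum over $j$ and apply Lemma \ref{swap}. Since $\beta K\ge2\alpha+3$,
\[
\E e^{\beta\Lambda}\le e^\beta+e^{C\beta}\,\E\sum_j\br{t_j}^{-\alpha-3}.
\]
In particular the left side is finite. By (a) and \eqref{nu}, $\mu([-R,R])\le C\Lambda R^{\alpha+1}$ for $R\ge2$, so the last sum is at most $C\Lambda$. Thus
\[
e^{\beta\E\Lambda}\le\E e^{\beta\Lambda}\le e^{C\beta}\,\E\Lambda.
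\]
The outer inequality gives $\E\Lambda\le C$. Hence $\E e^{\beta\Lambda}\le e^{C_0\beta}$, and \eqref{tail} follows.
\end{proof}

\section{Limit configurations}\label{seclim}
In this section $\beta_n\to\infty$. The phrase ``$(n,p)$ is large'' means that $d_n(p)$ is large in the bulk case, and that $n$ is large and $p$ is a fixed regular edge in the edge case. We use the coordinate that defines $X^{n,p}$. For large $(n,p)$ its unit is comparable to $\eps_n(p)$, so Theorem \ref{loc} and \eqref{move} remain valid with other constants. By \eqref{dkm}, the density of $\nu$ and the function $\zeta_n$ converge locally uniformly, to
\[
\nu_\infty=1,\ \ \zeta_\infty=0\quad\text{(bulk)},\qquad
\nu_\infty=\tfrac1\pi\sqrt{t_+},\ \ \zeta_\infty=\tfrac23(t_-)^{3/2}\quad\text{(edge)}.
\]
Let $H_\infty^R$ and $W_\infty^R$ be given by \eqref{HR} with these limits. We shall use the following standard facts \cite[Chapter 11]{Ol}. The function $F(t)=\ai(-t)$ is entire of order $3/2$ and solves $F''=-tF$. It satisfies $F'/F=\sqrt{|t|}+o(1)$ as $t\to-\infty$, and its zeros satisfy
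\begin{equation}\label{airy}
\nu_\infty([0,a_j])=j-\tfrac14+O(1/j).
\end{equation}

\subsection{The energy of a local move}
We write admissible configurations as $X=a+u$. For a pair $j\ne k$ we put $\nabla u=(u_k-u_j)/(a_k-a_j)$. A sum without indices runs over the pairs $j<k$, so that $\en(X)=\sum\phi(\nabla u)$. The sequence $a+u$ is strictly increasing if and only if $\nabla u>-1$ for all pairs. The function $\phi$ is convex, $\phi(s)\sim s^2/2$ as $s\to0$, and
\begin{equation}\label{phi}
\phi(s)\ge\frac{s^2}{2(1+|s|)}\quad(s>-1),\qquad\phi(s)\le s^2\quad(s\ge-\tfrac12).
\end{equation}

For a sequence $b\ge0$, let $[u]_b=\max\{-b,\min\{u,b\}\}$. The map $(x,y,z)\mapsto\max\{x,\min\{y,z\}\}$ is monotone and commutes with adding a constant. So $\nabla[u]_b$ lies between the smallest and the largest of $\nabla u$, $\nabla b$, $-\nabla b$. If $|\nabla b|\le\frac12$, it follows that $a+[u]_b$ is strictly increasing and
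\begin{equation}\label{clamp}
\phi(\nabla[u]_b)\le\phi(\nabla u)+(\nabla b)^2.
\end{equation}

Let $\kk_\lambda$ be the set of limits, as $(n,p)$ becomes large, of configurations $X^{n,p}$ with $\Lambda_{n,p}\le\lambda$. By Theorem \ref{loc}(a), $\kk_\lambda$ is compact, and any open set containing it contains all these configurations when $(n,p)$ is large. By (a), (b), (c) and \eqref{airy}, every $X\in\kk_\lambda$ is admissible and can be enumerated so that
\begin{equation}\label{tame}
|u_j|\le C\log^2(2+|j|)\quad\text{(bulk)},\qquad|u_j|\le Cj^{-1/3}\log^2(2+j)\quad\text{(edge)}.
\end{equation}
A \emph{finite perturbation} of $X$ is a strictly increasing sequence $Y=a+v$ with $v_j=u_j$ for all but finitely many $j$. Its cost is
\[
\Delta(X,Y)=\sum\big(\phi(\nabla v)-\phi(\nabla u)\big).
\]
The series converges absolutely by \eqref{tame}, even if $\en(X)=\infty$.

\begin{lemma}\label{cost}
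If $X\in\kk_\lambda$ and $Y$ is a finite perturbation of $X$, then $H_\infty^R(Y)-H_\infty^R(X)\to\Delta(X,Y)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $w=v-u$. Summing over the indices with $|X_j|,|X_k|\le R$, we have for large $R$
\begin{multline*}
H_\infty^R(Y)-H_\infty^R(X)=\sum\big(\phi(\nabla v)-\phi(\nabla u)\big)\\
+\sum_j\Big(W_\infty^R(Y_j)-W_\infty^R(X_j)-w_j\sum_{k\ne j}\frac1{a_j-a_k}\Big).
\end{multline*}
We must show that each of the finitely many nonzero terms in the second line tends to $0$. By \eqref{tame}, replacing the condition $|X_k|\le R$ by $|a_k|\le R$ changes the inner sum by $O(R^{-1}\log^2R)$. In the bulk the new inner sum tends to $0$, and $(W_\infty^R)'\to0$ locally uniformly.

At the edge, direct integration gives $(W_\infty^R)'=-\frac2\pi\sqrt R+o(1)$ locally uniformly. By Hadamard's theorem and \eqref{airy},
\[
\frac{F'(t)}{F(t)}=\mathrm{const}+\lim_{R\to\infty}\Big(\sum_{a_k\le R}\frac1{t-a_k}+\frac2\pi\sqrt R\Big).
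\]
Comparing the sum with $\int(t-s)^{-1}d\nu_\infty(s)$ shows that the limit is $\sqrt{|t|}+o(1)$ as $t\to-\infty$. So the constant is $0$. Letting $t\to a_j$ and using $F''(a_j)=0$, we find that the inner sum is $-\frac2\pi\sqrt R+o(1)$, as required.
\end{proof}

\begin{lemma}\label{transfer}
Let $X\in\kk_\lambda$, let $Y$ be a finite perturbation of $X$, let $O'$ be a neighbourhood of $Y$, and let $\delta>0$. There are $R$ and an open neighbourhood $O$ of $X$ with the following property. For large $(n,p)$ and every event $Z$ determined by the particles outside $[-R,R]$,
\[
\P\big(Z\cap\{X^{n,p}\in O'\}\big)\ge e^{-\beta_n(\Delta(X,Y)+\delta)}\,\P\big(Z\cap\{X^{n,p}\in O,\ \Lambda\le\lambda\}\big).
\]
\end{lemma}

\begin{proof}
Take $R$ large with $\pm R\notin X$, and surround the points of $X\cap[-R,R]$ by short disjoint open intervals. Let $O$ consist of the configurations with exactly one particle in each of these intervals and no other particle in $[-R,R]$. Let $T$ translate the particle near $X_j$ by $Y_j-X_j$. If $R$ is large and then the intervals are short enough, $T$ is injective, preserves volume and $Z$, and maps $O$ into $O'$. By \eqref{move}, Lemma \ref{cost} and the uniform convergence $W^R\to W_\infty^R$ on $[-R,R]$, it increases $\frac12H_n$ by at most $\Delta(X,Y)+\delta$ on $O\cap\{\Lambda\le\lambda\}$.
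\end{proof}

The following two lemmas say that energy can be removed, and created, by finite perturbations. The first is proved in Section \ref{secrel}.

\begin{lemma}\label{relax}
If $X\in\kk_\lambda$ and $\Delta(X,Y)\ge-\tau$ for all finite perturbations $Y$ of $X$, then $\en(X)\le\tau$.
\end{lemma}

\begin{lemma}\label{create}
Suppose that $\en(X^0)=0$ and $\en(X)<\tau$. Every neighbourhood of $X$ contains a finite perturbation $Y$ of $X^0$ with $\Delta(X^0,Y)=\en(Y)<\tau$.
\end{lemma}

\begin{proof}
Write $X=X^0+u$. At the edge take $Y=a+u-[u]_\delta$ with a small constant $\delta>0$. This is a finite perturbation of $a$ because $u_j\to0$. Also $\nabla(u-[u]_\delta)$ lies between $0$ and $\nabla u$, so $\en(Y)\le\en(X)$.

In the bulk, fix a large $N$. For $N'>2N$ let
\[
b_j=\min\Big\{1,\frac{\log^+(N'/|j|)}{\log(N'/N)}\Big\}\max_{|k|\le N}|u_k|.
\]
Then $\sum(\nabla b)^2=O(1/\log N')$ as $N'\to\infty$. The configuration $Y=X^0+[u]_b$ agrees with $X$ for $|j|\le N$, and by \eqref{clamp} it has $\en(Y)<\tau$ for large $N'$.
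\end{proof}

\subsection{Proof of Theorem \ref{str}}
We first combine the lemmas into a local large deviation estimate.

\begin{lemma}\label{ldp}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item If $X\in\kk_\lambda$ and $\en(X)>\tau$, then $X$ has an open neighbourhood $O$ such that $\P(X^{n,p}\in O,\ \Lambda\le\lambda)\le e^{-\tau\beta_n}$ for large $(n,p)$.
\item If $\en(X)<\tau$ and $O'$ is a neighbourhood of $X$, then there is $R$ such that for large $(n,p)$ and every event $Z$ determined by the particles outside $[-R,R]$,
\[
\P\big(Z\cap\{X^{n,p}\in O'\}\big)\ge e^{-\tau\beta_n}\big(\P(Z)-\tfrac14\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), Lemma \ref{relax} provides $Y$ with $\Delta(X,Y)<-\tau$. Apply Lemma \ref{transfer} and bound its left side by $1$.

For (ii), we may assume that $O'$ is open. Take $\lambda=C_0+1$, so that $\P(\Lambda>\lambda)\to0$. The set $\kk_\lambda\cap\{\en=0\}$ is compact. By Lemmas \ref{create} and \ref{transfer}, it is covered by open sets $O_1,\dots,O_N$ such that, for some $\tau'<\tau$ and some $R$,
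\[
\P\big(Z\cap\{X^{n,p}\in O'\}\big)\ge e^{-\tau'\beta_n}\,\P\big(Z\cap\{X^{n,p}\in O_i,\ \Lambda\le\lambda\}\big),\qquad1\le i\le N.
\]
On the compact set $\kk_\lambda\setminus\bigcup O_i$ the energy is positive. So by (i), $\P(X^{n,p}\in\bigcup O_i,\ \Lambda\le\lambda)\to1$. Averaging over $i$ proves (ii), since $e^{(\tau-\tau')\beta_n}\ge N$ for large $n$.
\end{proof}

\textit{Step 1. (Upper inclusions).} In case (i), \eqref{bc} shows that the sequence is almost surely relatively compact, with limit points in a fixed $\kk_\lambda$. The vague topology is second countable. So $\kk_\lambda\cap\{\en>\theta\}$ is covered by countably many sets $O$ from Lemma \ref{ldp}(i), each with some $\tau>\theta$. By the Borel--Cantelli lemma, each of them is visited only finitely often.

In case (ii) the same argument, with a union bound over $\mathcal P_n$ and $\tau>\theta_*$, proves the claim for sequences with $p_i\in\mathcal P_{n_i}$. For a general sequence, $X^{n_i,p_i}$ differs from the rescaling at a neighbouring point of $\mathcal P_{n_i}$ by a bounded translation and a dilation whose ratio tends to $1$. As $\en$ is translation invariant, the claim follows.

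\smallskip
\textit{Step 2. (Lower inclusions).} Fix a countable base of open sets, each determined by the particles in a bounded interval. Suppose that a basic set $O'$ contains some $X$ with $\en(X)<\tau<\theta$. By Lemma \ref{ldp}(ii) and the second Borel--Cantelli lemma, $X^{n,p}\in O'$ infinitely often.

Now suppose that $\en(X)<\tau<\theta_*$. Enlarge $R$ so that $O'$ is determined by the particles in $[-R,R]$, and choose at least $cn$ points of $J$ whose windows $[-R,R]$ are disjoint. By Lemmas \ref{ldp}(ii) and \ref{trials}, with probability at least $c\min\{1,ne^{-\tau\beta_n}\}$ we have $X^{n,p}\in O'$ for one of these points. This is not summable, so the event occurs infinitely often.

Thus all configurations with energy strictly below the threshold are limit points. So are those at a positive threshold: sets of limit points are closed, and $\en(a+su)\le s\,\en(a+u)$ for $0<s<1$ by convexity. \qed

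\section{Discrepancy}\label{secdisc}
Fix $\tau>0$ and put
\[
\Gamma_\tau(M)=\frac1\pi\sqrt{2\tau\log M}.
\]
Error terms in this section depend on $\tau$ but not on the configuration.

\subsection{A capacity estimate}
In this subsection $a_j=j$, and $\|\nabla w\|^2=\sum(\nabla w)^2$. The mean square oscillation of $w$ on any block of consecutive integers is at most $C\|\nabla w\|^2$. Hence
\begin{equation}\label{poinc}
\text{the means of $w$ on nested blocks of comparable lengths differ by $O(\|\nabla w\|)$.}
\end{equation}

\begin{lemma}\label{cap}
The following hold as $M\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item Let $w$ be defined for $|j|\le M$, with mean $\bar w$, with $\nabla w>-1$, and with $\tau'=\sum\phi(\nabla w)\le\tau$. Then $|w_0-\bar w|\le\Gamma_{\tau'}(M)+o(\sqrt{\log M})$.
\item There is a sequence $w$ on $\Z$, supported in $[-M,M]$, with
\[
w_0\sim\Gamma_\tau(M),\qquad\tfrac12\|\nabla w\|^2\le\tau,\qquad\sup|\nabla w|=o(1),\qquad\|w\|_2^2=o(M).
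\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\ell^2(\Z)$ we have $\|\nabla f\|^2=\frac1{2\pi}\int_{-\pi}^\pi\omega|\hat f|^2$, where
\[
\omega(\xi)=\sum_{k\ge1}\frac{2(1-\cos k\xi)}{k^2}=\pi|\xi|-\frac{\xi^2}2.
\]
Define $g$ by $\hat g=1_{\{|\xi|\ge1/M\}}/\omega$. Then
\[
\sup|g|=g_0=\|\nabla g\|^2=\frac{\log M}{\pi^2}+O(1),\qquad\|g\|_2^2\le CM,\qquad\sup|\nabla g|\le C.
\]
Moreover, for all $f\in\ell^2(\Z)$,
\begin{equation}\label{dual}
\Big|f_0-\sum\nabla g\,\nabla f\Big|=\frac1{2\pi}\Big|\int_{|\xi|<1/M}\hat f\,\Big|\le CM^{-1/2}\|f\|_2.
\end{equation}
We also need a product rule. If $\chi_j=\chi(j/R)$ and a pair is labeled so that $\chi_k\ge\chi_j$, then $\nabla(\chi f)=\chi_j\nabla f+f_k\nabla\chi$. The last term satisfies
\begin{equation}\label{prod}
\sum(f_k\nabla\chi)^2\le\frac CR\sum_{|k|\le2R}f_k^2.
\end{equation}

For (ii), take $R=M/2$. By \eqref{prod}, $\|\nabla(\chi g)\|\le\|\nabla g\|+C$. So $w=\sqrt{2\tau}\,\chi g/(\|\nabla g\|+C)$ has all the stated properties.

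For (i), note that $\sup|\nabla w|\le C$ and $\|\nabla w\|\le C$ by \eqref{phi}. The number of dyadic $R\in[M/\log M,M/2]$ tends to infinity. So for one of them, the pairs meeting $A=\{R<|j|\le2R\}$ contribute $o(1)$ to $\|\nabla w\|^2$. If $w_A$ is the mean of $w$ on $A$, Jensen's inequality gives
\[
\frac1R\sum_{|k|\le2R}(w_k-w_A)^2=o(1).
\]
Together with \eqref{poinc} this shows that $|w_A-\bar w|\le C\log\log M$. Applying \eqref{dual} to $\chi(w-w_A)$ and using \eqref{prod}, we obtain
\[
|w_0-\bar w|\le\sum|\nabla g||\nabla w|+o(\sqrt{\log M}).
\]
For fixed $\delta>0$, at most $C\delta^{-2}$ pairs have $|\nabla w|>\delta$, and they contribute $O(\delta^{-2})$. On the other pairs $\sum(\nabla w)^2\le2(1+\delta)\tau'$, by \eqref{phi}. The Cauchy--Schwarz inequality now gives (i), since $\delta$ is arbitrary.
\end{proof}

\subsection{Configurations of bounded energy}
Write $\mathcal D(X,I)=\#(X\cap I)-\nu_\infty(I)$.

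\begin{lemma}\label{det}
The following hold as $L\to\infty$, with suprema over all $X$ with $\en(X)\le\tau$.
\begin{enumerate}[label=(\roman*)]
\item In the bulk, $\sup|\mathcal D(X,I)|\sim\sqrt2\,\Gamma_\tau(L)$ for $I=(-L/2,L/2)$.
\item At the edge, $\sup|\mathcal D(X,I)|\sim\Gamma_\tau(L)$ for $I=(-\infty,t)$ with $\nu_\infty(I)=L$. Also $X_1\ge-C$.
\item At the edge, $\sup|\mathcal D(X,I)|\le(2+o(1))\Gamma_\tau(L)$ uniformly over intervals with $\nu_\infty(I)\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1. (Bulk).} Let $k-j=N$. Apply Lemma \ref{cap}(i) in the disjoint windows of radius $\lfloor N/3\rfloor$ around $j$ and $k$. Their energies satisfy $\tau_1+\tau_2\le\tau$, so $\sqrt{\tau_1}+\sqrt{\tau_2}\le\sqrt{2\tau}$. Their means differ by $O(1)$, by \eqref{poinc}. Hence
\begin{equation}\label{two}
|u_k-u_j|\le(\sqrt2+o(1))\,\Gamma_\tau(N).
\end{equation}
The gaps of $X$ are bounded. So if $X_j$ and $X_k$ are its extreme points in $I$, then $N+u_k-u_j=L+O(1)$. This gives $N\sim L$ and the upper bound in (i).

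For the lower bound take $w$ from Lemma \ref{cap}(ii), with $M=\lfloor L/4\rfloor$ and with $\tau'<\tau/2$ in place of $\tau$. Let $N=\lfloor L+2w_0\rfloor-1$ and $u_j=w_j-w_{j-N}$. The cross term in $\|\nabla u\|^2$ is $O(\|w\|_1^2/L^2)=o(1)$, so $\en(a+u)\le2\tau'+o(1)<\tau$. Since $X_N-X_0=N-2w_0<L$, a translate of $X$ has at least $L+2w_0-1$ points in $I$. Finally $2w_0\sim\sqrt2\,\Gamma_{2\tau'}(L)$, and we let $\tau'\to\tau/2$.

\smallskip
\textit{Step 2. (Edge).} Let $h_j=a_{j+1}-a_j\simeq j^{-1/3}$. By \eqref{phi}, $\sup|\nabla u|\le C$ and $\sum(\nabla u)^2\le C$. Since $a_k-a_l=O(N^{2/3})$ on $[N,4N]$, the mean square oscillation of $u$ on this block is $O(N^{-2/3})$. Summing the differences of the means over the blocks $[2^iN,2^{i+2}N]$, and using $u_k\to0$, we get
\begin{equation}\label{hardy}
\frac1N\sum_{N\le k\le4N}u_k^2\le CN^{-2/3}.
\end{equation}
In particular $X_1\ge-C$.

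Fix a small $\delta>0$. By \eqref{airy}, for large $j$,
\begin{equation}\label{flat}
a_k-a_l=(1+O(\delta))\,h_j(k-l)\qquad(|k-j|,|l-j|\le\delta j).
\end{equation}
So $w_i=(1-C\delta)u_{j+i}/h_j$, $|i|\le\delta j$, satisfies the hypothesis of Lemma \ref{cap}(i). Its mean is $O_\delta(1)$ by \eqref{hardy}. As $\delta$ is arbitrary, $|u_j|\le(1+o(1))\Gamma_\tau(j)h_j$. Therefore
\begin{equation}\label{Dj}
\mathcal D_j:=\nu_\infty((-\infty,X_j])-j=(1+o(1))\,u_j/h_j+O(1).
\end{equation}
The gaps of $X$ have bounded $\nu_\infty$-measure, and the upper bound in (ii) follows.

For the lower bound take $w$ from Lemma \ref{cap}(ii), with $M=\lfloor L/\log L\rfloor$ and $\tau'<\tau$. Let $j=\lfloor L+(1-\delta)w_0\rfloor$ and $u_{j+i}=-h_jw_i$. By \eqref{flat}, the pairs within $\delta j$ of $j$ contribute at most $(1+O(\delta))\tau'$ to the energy. The other pairs contribute $O_\delta(\|w\|_2^2/j)=o(1)$. So $\en(a+u)<\tau$ if $\delta$ is small and $L$ is large. By \eqref{Dj}, $X_j<t$, so $\mathcal D(X,I)\ge(1-\delta)w_0-1$. Now let $\delta\to0$ and $\tau'\to\tau$.

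\smallskip
\textit{Step 3. (General intervals at the edge).} It is enough to show that
\[
|\mathcal D_k-\mathcal D_j|\le(2+o(1))\Gamma_\tau(L)\qquad\text{for }0\le k-j\le2L,
\]
since this also shows that $I$ contains at most $2L$ points. Fix $\delta>0$. If $j\le L^{1+\delta}$, then \eqref{Dj} gives the bound up to a factor $\sqrt{1+\delta}$.

If $j>L^{1+\delta}$, then \eqref{flat} holds with a factor $1+o(1)$ for indices within $4L$ of $j$. The proof of \eqref{two} then gives $|u_k-u_j|\le(\sqrt2+o(1))\Gamma_\tau(L)h_j$. On the convex hull of $a_j,a_k,X_j,X_k$ the density $\nu_\infty$ equals $h_j^{-1}\big(1+O((L+\sqrt{\log j})/j)\big)$. Since $|u_j|+|u_k|\le Ch_j\sqrt{\log j}$, we get $\mathcal D_k-\mathcal D_j=(u_k-u_j)/h_j+O(1)$. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{disc}}
Suppose that rescaled samples converge to an admissible configuration $X$, and that rescaled intervals $I_n$ converge to a bounded interval $I$. Then $\#[I_n]$ eventually lies between the numbers of points of $X$ in the interior and in the closure of $I$. These differ by at most $2$. So (i), (ii) and the first part of (iii) follow from Theorem \ref{str} and Lemma \ref{det}(i),(ii). If the relevant exponent is $0$, we use only the upper bounds, with $\tau$ arbitrarily small.

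It remains to prove the upper bound for $J=\R$ when there are no singular points. Fix $L$, and take intervals $I_n$ of mass $L$ which realize the $\limsup$ along a subsequence. By Theorem \ref{suf} the number of particles outside $S$ is bounded, so we may replace $I_n$ by $I_n\cap S$. For large $n$ this set has at most two components. Passing to a further subsequence, we are in one of three cases.
\begin{itemize}
\item It is one interval, containing points whose depth tends to infinity. Theorem \ref{str}(ii) and Lemma \ref{det}(i) give the bound $\sqrt2\,\Gamma_{\theta_*}(L)+o(\sqrt{\log L})$.
\item It is one interval at bounded rescaled distance from an edge. Theorem \ref{str}(i) and Lemma \ref{det}(iii) give $2\Gamma_\theta(L)+o(\sqrt{\log L})$.
\item It consists of two intervals, each ending at an edge. Theorem \ref{str}(i) and Lemma \ref{det}(ii) give $\Gamma_\theta(L)+o(\sqrt{\log L})$ for each of them.
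\end{itemize}
By \eqref{twotheta}, $2\Gamma_\theta\le\sqrt2\,\Gamma_{\theta_*}$, which completes the proof. \qed

\section{Proof of Lemma \ref{relax}}\label{secrel}
\textit{The edge.} Let $\delta>0$ and $v=[u]_\delta$. Since $u_j\to0$, the sequence $Y=a+v$ is a finite perturbation of $X$. For each pair, $\nabla v$ and $\nabla(u-v)$ have the same sign. As $\phi$ is convex and $\phi(0)=0$, this implies $\phi(\nabla u)\ge\phi(\nabla v)+\phi(\nabla(u-v))$. Hence
\[
\sum\phi(\nabla(u-v))\le-\Delta(X,Y)\le\tau.
\]
Letting $\delta\to0$, we get $\en(X)\le\tau$ by Fatou's lemma.

\smallskip
\textit{The bulk.} Here $u$ need not be bounded, and we argue in three steps. Put
\[
e_k=\sum_{j\ne k}\phi\Big(\frac{u_k-u_j}{k-j}\Big),\qquad G(R)=\sum_{|X_k|\le R}e_k.
\]
These quantities are finite by \eqref{tame}. Throughout, $R$ is large.

\smallskip
\textit{Step 1. (A rough bound).} Let $b_j=((|j|/R)^{1/4}-1)_+\log^3R$ and $v=[u]_b$. By \eqref{tame}, $v_j=u_j$ for $|j|\ge2R$. Also $|\nabla b|\le\frac12$, so $a+v$ is a finite perturbation of $X$. If a pair has an index in $[-R,R]$, then $v$ and $b$ vanish at that index, so $|\nabla v|\le|\nabla b|$. For the other pairs we use \eqref{clamp}. The hypothesis $\Delta\ge-\tau$ yields
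\[
\frac12\sum_{|k|\le R}e_k\le\tau+\sum_{|k|\le2R}\sum_{j\ne k}\Big(\frac{b_k-b_j}{k-j}\Big)^2\le\tau+C\log^6R.
\]
Thus $G(R)\le C\log^6R$.

\smallskip
\textit{Step 2. (A local energy inequality).} The set $A=\{k:R<|X_k|\le2R\}$ has $\simeq R$ elements. Let $u_A$ be the mean of $u$ on $A$, and put
\[
\chi_j=\chi(X_j/R),\qquad v_j=u_j-\chi_j(u_j-u_A),\qquad d_j=\frac{|u_j-u_A|}{R+|j|}.
\]
The cutoff depends on the position rather than on the index. This is what keeps close particles in order.

Label each pair so that $\chi_k\ge\chi_j$. Only pairs with $\chi_k>0$ are affected, and for these
\[
\nabla v=s+\rho,\qquad s=(1-\chi_k)\nabla u,\qquad\rho=-(u_j-u_A)\nabla\chi.
\]
We have $|\chi_k-\chi_j|\le C|X_k-X_j|/(R+|j|)$ and $(X_k-X_j)/(k-j)=1+\nabla u$. Hence
\[
|\rho|\le Cd_j(1+\nabla u).
\]
By \eqref{tame}, $d_j(1+|\nabla u|)\le C\log^4(R+|j|)/(R+|j|)$, which is uniformly small. Therefore
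\[
|\rho|\le\tfrac12\min\{1,1+\nabla u\}\le\tfrac12\min\{1,1+s\}.
\]
In particular $\nabla v>-1$, so $a+v$ is a finite perturbation of $X$.

Under this bound on $\rho$ we have $\phi(s+\rho)\le C(\phi(s)+\rho^2)$. Indeed, if $|s|\le\frac12$ both sides are comparable to quadratic expressions, and if $|s|>\frac12$ then $\phi(s)\ge c$ and $\phi(s+\rho)\le\phi(s)+\frac12+\log2$. Moreover $\phi(s)\le\phi(\nabla u)$, and $d_j^2(\nabla u)^2\le C\phi(\nabla u)$ by \eqref{phi}. Thus
\[
\phi(\nabla v)\le C\big(\phi(\nabla u)+d_j^2\big).
\]
We use this for the pairs that meet $A$. An affected pair that misses $A$ has $|X_k|\le R$, and so $s=0$. Then either $|X_j|\le R$ and $\rho=0$, or $|X_j|>2R$ and $|\nabla u|\le C$. In both cases $\phi(\nabla v)\le Cd_j^2$.

Let $\Sigma_R(u)$ be the sum of $\phi(\nabla u)$ over the pairs that meet $\{k:|X_k|\le2R\}$. We have shown that
\[
\Sigma_R(v)\le C\sum_{k\in A}e_k+CR\sum_jd_j^2.
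\]
For $k\in A$, the quotient $|u_j-u_k|/(R+|j|)$ is at most $C\min\{1,|\nabla u|\}$. So its square is at most $C\phi(\nabla u)$. By Jensen's inequality, $R\sum_jd_j^2\le C\sum_{k\in A}e_k$. Since $\Sigma_R(v)-\Sigma_R(u)=\Delta(X,a+v)\ge-\tau$, we conclude that
\begin{equation}\label{cacc}
\tfrac12G(R)\le\Sigma_R(u)\le\tau+C\big(G(2R)-G(R)\big).
\end{equation}

\smallskip
\textit{Step 3. (Conclusion).} By \eqref{cacc}, $G(2R)-2\tau\ge(1+c)(G(R)-2\tau)$ for all large $R$. If $G(R)>2\tau$ for one such $R$, then $G$ grows at least like a power of $R$, contradicting Step 1. So $G$ is bounded, and $G(2R)-G(R)\to0$. Letting $R\to\infty$ in \eqref{cacc} gives $\en(X)=\lim\Sigma_R(u)\le\tau$. \qed

\end{document}
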